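\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\stira}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\stirb}[2]{{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}}
\newcommand{\cf}[1]{\left[\text{\rm coeff. of }#1\right]}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of O'Sullivan's theorem on Rademacher's coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, including its explicit formula, with which O'Sullivan settled part of a conjecture of Sills and Zeilberger. One substitution in a power series replaces the residue calculus and the N\"orlund polynomials of the original argument. The resulting generating function also lets us prove his two sign theorems by hand, and shows that the rest of the conjecture is false.
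\end{abstract}

\maketitle

\section{Introduction}

The partitions with at most $N$ parts are generated by a rational function whose poles lie at roots of unity. Its partial fraction decomposition
\begin{equation}\label{pf}
\prod_{j=1}^N \frac{1}{1-q^j}=\sum_{\substack{0\lqs h<k \lqs N \\ (h,k)=1}}
\sum_{\ell=1}^{\lfloor N/k \rfloor} \frac{C_{hk\ell}(N)}{(q-e^{2\pi ih/k})^\ell}
\end{equation}
defines the coefficients $C_{hk\ell}(N)$ studied by Rademacher in \cite{Ra}. When $N=3$, for instance, the pole at $q=1$ has $C_{013}(3)=-1/6$, $C_{012}(3)=1/4$ and $C_{011}(3)=-17/72$.

The behavior of these numbers for fixed $\ell$ and large $N$ is now understood, see \cite{DG,OS2}. Sills and Zeilberger \cite{SZ} also considered fixing $r=N-\ell$, and introduced
\begin{equation}\label{defp}
P_r(N):=(-1)^{N-r}\, 4^r\, r!\, N!\cdot C_{01(N-r)}(N) \qquad (N>r\gqs 0).
\end{equation}
Treating one $r$ at a time, they found polynomials such as
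\[
P_1(N)=N^2-N, \qquad P_2(N)=N^4-\frac{22}{9}N^3+\frac{13}{3}N^2-\frac{26}{9}N,
\]
and made a conjecture about their general shape. O'Sullivan, who writes $P_{01r}$ for $P_r$, proved in \cite[Theorem 7.3]{OS} that for every $r\gqs 1$ we obtain a monic polynomial of degree $2r$ vanishing at $0$ and $1$, and he gave a formula for it.

His proof, the only one we know of, expresses $C_{01\ell}(N)$ as a residue and changes the variable to $z=\log q$ by Jacobi's theorem on residue composition. This creates a factor $e^z(z/(e^z-1))^{r+1}$ that depends on $r$. The coefficients of that factor are values of higher order Bernoulli polynomials. A separate lemma, resting on two quoted identities for N\"orlund polynomials, converts them to Stirling numbers, which are then convolved with the remaining series.

All of these steps can be omitted. We keep $r$ out of the series, so that every $P_r$ is a coefficient of the same function:
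\begin{equation}\label{gen}
\sum_{r=0}^\infty P_r(x)\frac{u^r}{4^r r!}=\exp\left(\sum_{m=1}^\infty b_m(x)\, w^m\right), \qquad w:=-\log(1-u),
\end{equation}
with the polynomials $b_m(x)$ of \eqref{bm} below. The Stirling numbers in O'Sullivan's formula are then just the coefficients of the powers of $w$.

The individual ingredients are known. Rademacher's coefficients were read as Taylor coefficients at $q=1$ in \cite[Sect.~2.2]{SZ}, and again by Uday Kiran in \cite{UK}. Taking the logarithm of the product is Sylvester's device, used also in \cite{BGK} and \cite{OS}, and our closing count of degrees is the one in \cite{OS}. The simplification lies in joining them by a substitution instead of a residue.

Section \ref{main} contains the whole proof and depends on nothing that follows it. The later sections are applications. In Section \ref{low} we use \eqref{gen} to recover the signs of the two lowest coefficients of $P_r(x)$, without the direct check of all $r<110$ made in \cite{OS}. In Section \ref{rest} we disprove the three assertions of the conjecture that were left open there. The last section shows that the same substitutions give O'Sullivan's formulas for general $C_{hk\ell}(N)$ in a few lines each.

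\section{The polynomials of Sills and Zeilberger}\label{main}

The Bernoulli numbers $B_m$ and the Stirling numbers $\stira{r}{m}$ are defined by
\[
\frac{w}{e^w-1}=\sum_{m=0}^\infty B_m\frac{w^m}{m!}, \qquad y(y+1)\cdots(y+r-1)=\sum_{m=0}^r\stira{r}{m}y^m.
\]
We need one immediate consequence of each definition. The first is
\begin{equation}\label{lam}
\lambda(w):=\log\frac{w}{1-e^{-w}}=-\sum_{m=1}^\infty\frac{B_m}{m\cdot m!}w^m,
\end{equation}
which holds because $\lambda(0)=0$ and $w\lambda'(w)=1-w/(e^w-1)$. The second, for $w=-\log(1-u)$, is
\begin{equation}\label{stir}
\frac{w^m}{m!}=\sum_{r=m}^\infty\stira{r}{m}\frac{u^r}{r!},
\end{equation}
which is the coefficient of $y^m$ in the binomial expansion of $e^{yw}=(1-u)^{-y}$.

For $m\gqs 1$, let $s_m(x)$ be the polynomial of degree $m+1$ with $s_m(N)=1^m+\dots+N^m$ for all integers $N\gqs0$, and set
\begin{equation}\label{bm}
b_m(x):=-\frac{B_m}{m\cdot m!}\bigl(s_m(x)-x\bigr).
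\end{equation}
Then $b_m(0)=b_m(1)=0$ and $b_1(x)=(x^2-x)/4$.

\begin{theorem}[O'Sullivan {\cite[Theorem 7.3]{OS}}]\label{thm}
Let $r\gqs 1$. The numbers $P_r(N)$ are the values at $x=N$ of the polynomial
\begin{equation}\label{formula}
P_r(x)=4^r\sum_{m=0}^r\stira{r}{m}m!\sum_{1j_1+2j_2+\dots+mj_m=m}\frac{b_1(x)^{j_1}\cdots b_m(x)^{j_m}}{j_1!\cdots j_m!}.
\end{equation}
This polynomial is monic, has degree $2r$ and vanishes at $0$ and $1$.
\end{theorem}

(In \cite{OS} each $b_i$ carries a sign $(-1)^i$ and the $m$th term a sign $(-1)^m$. These cancel.)

\begin{proof}
Put $q=1-u=e^{-w}$ and multiply \eqref{pf} by $N!\,u^N$. On the right, the poles other than $q=1$ contribute $O(u^N)$, so by \eqref{defp} the coefficient of $u^r$ is $P_r(N)/(4^r r!)$ for $r<N$. The left side becomes
\[
\prod_{j=1}^N\frac{j(1-e^{-w})}{1-e^{-jw}}=\exp\left(\sum_{j=1}^N\bigl(\lambda(jw)-\lambda(w)\bigr)\right)=\exp\left(\sum_{m=1}^\infty b_m(N)\,w^m\right)
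\]
by \eqref{lam}. Its coefficient of $w^m$ is the inner sum in \eqref{formula} at $x=N$. Replacing $w^m$ by its expansion \eqref{stir} gives \eqref{formula}.

We have $\deg b_1=2$, and $\deg b_i\lqs i+1<2i$ for $i\gqs2$. Hence every term of \eqref{formula} has degree less than $2r$, apart from the one with $m=j_1=r$, which equals $4^rb_1(x)^r=(x^2-x)^r$. Since $\stira{r}{0}=0$, every nonzero term contains some $b_i(x)$ and so vanishes at $0$ and $1$.
\end{proof}

With $P_0(x)=1$, the formulas \eqref{formula} for all $r$ say exactly that \eqref{gen} holds as an identity of formal power series in $u$ over $\mathbb Q[x]$.

\section{The lowest degree terms}\label{low}

From now on we use some standard facts about the Bernoulli polynomials $B_m(x)$, see \cite[\S\S 24.4, 24.8]{DLMF}. For even $m\gqs2$,
\begin{equation}\label{bern}
s_m(x)=\frac{B_{m+1}(x+1)}{m+1}=B_mx+\frac{\delta_{m,2}}{2}x^2+O(x^3), \qquad |B_m|>\frac{2\cdot m!}{(2\pi)^m},
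\end{equation}
while $B_m=0$ for odd $m\gqs3$. Write $d_m:=B_m\bigl(1-(-1)^mB_m\bigr)/m$ and
\begin{equation}\label{defa}
A:=-\sum_{m=1}^\infty d_m\frac{w^m}{m!}=\lambda(w)-\frac w4+\sum_{m=2}^\infty\frac{B_m^2}{m\cdot m!}w^m.
\end{equation}
The exponent in \eqref{gen} is $-Ax+(w/4-w^2/48)x^2+O(x^3)$, and therefore
\begin{equation}\label{two}
\sum_{r=0}^\infty P_r(x)\frac{u^r}{4^rr!}=1-Ax+\left(\frac w4-\frac{w^2}{48}+\frac{A^2}{2}\right)x^2+O(x^3).
\end{equation}

\begin{theorem}[O'Sullivan {\cite[Theorems 7.4, 7.5]{OS}}]\label{signs}
For all $r\gqs1$,
\begin{align*}
\cf{x}P_r(x)&=4^r\sum_{m=1}^r\stira{r}{m}d_m<0,\\
\cf{x^2}P_r(x)&=4^r\Biggl(\frac14\stira{r}{1}-\frac1{24}\stira{r}{2}+\frac12\sum_{i,j\gqs1}\stira{r}{i+j}\binom{i+j}{i}d_id_j\Biggr)>0.
\end{align*}
\end{theorem}

\begin{proof}
Both equalities come from inserting \eqref{stir} into \eqref{two}. Write $A=\sum_{r\gqs1}a_ru^r/r$, so that the first inequality says $a_r>0$. As $\lambda(w)=\log(w/u)$, we have
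\[
1+u\frac{d}{du}\lambda(w)=\frac{u}{(1-u)w}=\int_0^1(1-u)^{t-1}\,dt,
\]
the classical integral for the Cauchy numbers \cite[pp.~293--294]{Co}. So \eqref{defa} gives
\begin{equation}\label{ar}
a_r=c_r-\frac14+\sum_{m=2}^r\frac{B_m^2}{m\,(r-1)!}\stira{r}{m}, \qquad c_r:=\int_0^1\prod_{j=1}^r\left(1-\frac tj\right)dt.
\end{equation}
The only negative term here is $-1/4$.

For $r\gqs108$ we keep just the last nonzero term of the sum, much as in \cite{OS}. Its index $m$ is the even member of $\{r-1,r\}$. Since $\stira{r}{r}=1$ and $\stira{r}{r-1}=\binom r2$, this term is at least $B_m^2/m!$. With \eqref{bern}, $m!>(m/e)^m$ and $4\pi^2e<108$ we obtain
\begin{equation}\label{large}
a_r>4(m/108)^m-1/4>(m/108)^m.
\end{equation}

For $r\lqs107$ we keep $c_r$ and the terms $m=2,4$. Let $H_n:=\sum_{j=1}^n 1/j$ and $\eta:=H_{r-1}$. By definition, $\stira{r}{m}/(r-1)!$ is the elementary symmetric function $e_{m-1}$ of $1,1/2,\dots,1/(r-1)$. Thus $e_1=\eta$, and Newton's identities with $\zeta(2)<5/3$ show that $6e_3\gqs\eta^3-5\eta\gqs70\eta-250$. The last step is $(\eta-5)^2(\eta+10)\gqs0$. Hence
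\begin{equation}\label{small}
a_r\gqs c_r-\frac14+\frac{e_1}{72}+\frac{e_3}{3600}\gqs c_r-\frac14+\frac{37\eta-25}{2160}.
\end{equation}
Put $K:=16/3$ and $\delta:=K-H_r$. Then $\delta\gqs3/r$, because $H_r+3/r$ is at most $4$ for $r\lqs3$, is nondecreasing from $r=3$ on, and $H_{107}<5.3$. In particular $\eta\gqs K-4\delta/3$.

To bound $c_r$, note that $(1-y)e^y\gqs(1-y)(1+y+y^2/2)=1-(y^2+y^3)/2$ for $0\lqs y\lqs1$. Multiply these inequalities over $y=t/j$, using $\prod(1-\varepsilon_j)\gqs1-\sum\varepsilon_j$ for $\varepsilon_j\in[0,1]$ and $\zeta(3)<4/3$, to get
\[
\prod_{j=1}^r\left(1-\frac tj\right)\gqs e^{-Kt}e^{\delta t}\phi(t), \qquad \phi(t):=1-\frac56t^2-\frac23t^3 \qquad (0\lqs t\lqs1).
\]
The function $\phi$ has a single positive zero $t_0$, and $t_0<1$. Integrate over $[0,t_0]$ with $e^{\delta t}\gqs1+\delta t$, and then extend the range to $\infty$, which only lowers the integral:
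\[
c_r\gqs\int_0^\infty e^{-Kt}(1+\delta t)\phi(t)\,dt
=\frac1K-\frac5{3K^3}-\frac4{K^4}+\delta\left(\frac1{K^2}-\frac5{K^4}-\frac{16}{K^5}\right)>0.171+\frac\delta{40}.
\]
Now $(37K-25)/2160>0.079$ and $\frac43\cdot\frac{37}{2160}<\frac1{40}$, so \eqref{small} gives $a_r>0$.

Finally, by \eqref{two}, the coefficient of $x^2$ in $P_r(x)/(4^rr!)$ is
\[
\frac{6-H_{r-1}}{24r}+\frac12\sum_{i=1}^{r-1}\frac{a_ia_{r-i}}{i(r-i)}.
\]
This is positive if $H_{r-1}<6$. Otherwise $r-1\gqs e^5>148$, and \eqref{large} shows $a_{r-1}>(4/3)^{r-2}>r$. As $a_1=1/4$, the terms $i=1$ and $i=r-1$ then contribute more than $1/4$, while the first fraction exceeds $-1/24$.
\end{proof}

\section{The rest of the conjecture}\label{rest}

Here is the full statement from \cite[Sect.~3]{SZ}.

\begin{conj}[Sills and Zeilberger]\label{sz}
Let $r\gqs1$. Then $P_r$ is a monic polynomial of degree $2r$ vanishing at $0$ and $1$. Moreover it has no other real roots, it is convex, and its coefficients alternate in sign.
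\end{conj}

Theorem \ref{thm} is the first sentence. All three claims in the second sentence fail, because the series \eqref{gen} diverges at $x=-3/4$ although its product with the series at $x=-1/4$ converges. This product is a formal counterpart of the reflection formula for the $q$-gamma function near $q=1$; compare \cite{BW}.

\begin{theorem}\label{false}
For infinitely many $r$, at least one of $P_r(-1/4)$ and $P_r(-3/4)$ is negative. For each such $r$ the polynomial $P_r(x)$ has a negative root, is not convex and is not alternating.
\end{theorem}

\begin{proof}
For even $m\gqs2$, \eqref{bern} and the Fourier series \cite[Eq.~(24.8.2)]{DLMF} give
\[
s_m(x)=(-1)^{m/2+1}\frac{2\cdot m!}{(2\pi)^{m+1}}\sum_{n=1}^\infty\frac{\sin 2\pi nx}{n^{m+1}} \qquad (-1\lqs x\lqs0).
\]
Consequently $s_m(-1/4)=-s_m(-3/4)$ and $|s_m(-3/4)|>m!/(2\pi)^{m+1}$. Let $F_x(u)$ denote the formal series \eqref{gen}. The first relation shows that $b_m(-1/4)+b_m(-3/4)=-B_m/(m\cdot m!)$ for all $m\gqs2$. Also $b_1(-1/4)+b_1(-3/4)=13/32$, so
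\begin{equation}\label{refl}
F_{-1/4}(u)F_{-3/4}(u)=\exp\bigl(\lambda(w)-3w/32\bigr),
\end{equation}
which converges near $u=0$. The second relation shows that
\[
|b_m(-3/4)|>\frac{2}{m(2\pi)^m}\left(\frac{m!}{(2\pi)^{m+1}}-\frac34\right) \qquad (m\text{ even}).
\]
Hence $\log F_{-3/4}(1-e^{-w})=\sum_m b_m(-3/4)w^m$ has radius of convergence zero, and so has $F_{-3/4}(u)$.

Suppose that both factors in \eqref{refl} have only finitely many negative coefficients. If $\sum_i f_iu^i$ is either factor, then $f_0=1$, and the coefficients $T^n\sum_{i\lqs n}f_iT^{-i}$ of its quotient by $1-Tu$ are all nonnegative once $T$ is large enough. The two quotients have constant term $1$, so each is bounded coefficientwise by their product, which converges near $0$. This makes $F_{-3/4}(u)$ convergent, a contradiction.

For the last assertion, a monic polynomial of even degree that takes a negative value at some $x<0$ has a negative root. With $0$ and $1$ this makes three real roots, which is impossible for a nonzero convex polynomial. If the coefficients alternated, $P_r(x)$ would be positive for all $x<0$.
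\end{proof}

The argument does not locate the first $r$ for which Conjecture \ref{sz} fails, and it would be interesting to know this value.

\section{Formulas at other roots of unity}\label{other}

Fix $\rho=e^{2\pi ih/k}$ with $(h,k)=1$, put $s:=\lfloor N/k\rfloor$ and let $1\lqs\ell\lqs s$. Substituting $q=\rho(1+v)$ in \eqref{pf} shows that
\begin{equation}\label{laur}
C_{hk\ell}(N)=\rho^\ell\cf{v^{-\ell}}\prod_{d=1}^N\frac1{1-\rho^d(1+v)^d}.
\end{equation}
We expand this product in two ways. The first gives O'Sullivan's variant of a formula of Andrews \cite{An}, obtained in \cite{OS} from the rules of Leibniz and Fa\`a di Bruno. For $d,i\gqs1$ set
\[
G_\rho(d,i):=-\frac1d\binom d{i+1} \quad\text{if } k\mid d, \qquad G_\rho(d,i):=\frac{\rho^d}{1-\rho^d}\binom di \quad\text{if } k\nmid d.
\]

\begin{theorem}[O'Sullivan {\cite[Theorem 8.3]{OS}}]
We have
\[
C_{hk\ell}(N)=\frac{(-1)^s\rho^\ell}{k^{2s}s!}\left(\prod_{d=1}^{N-ks}\frac1{1-\rho^d}\right)\sum_{m=0}^{s-\ell}\ \sum_{\substack{i_1,\dots,i_m\gqs1\\ i_1+\dots+i_m=s-\ell\\ 1\lqs r_1\lqs\dots\lqs r_m\lqs N}}G_\rho(r_1,i_1)\cdots G_\rho(r_m,i_m),
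\]
where the term $m=0$ is $1$ if $\ell=s$ and $0$ otherwise.
\end{theorem}

\begin{proof}
By the binomial theorem, $1-\rho^d(1+v)^d=\kappa_d\bigl(1-\sum_{i\gqs1}G_\rho(d,i)v^i\bigr)$, where $\kappa_d=-dv$ if $k\mid d$ and $\kappa_d=1-\rho^d$ otherwise. Evaluating $\prod_{d=1}^{k-1}(y-\rho^d)=1+y+\dots+y^{k-1}$ at $y=1$ gives $k$, and so
\[
\kappa_1\cdots\kappa_N=(-v)^sk^{2s}s!\prod_{d=1}^{N-ks}(1-\rho^d).
\]
Now expand each factor of \eqref{laur} as a geometric series and multiply out in order of increasing $d$.
\end{proof}

The second expansion uses the numbers $\beta_m(\xi)$ defined by $z/(\xi e^z-1)=\sum_{m\gqs0}\beta_m(\xi)z^m/m!$. It also uses the Stirling numbers of the second kind, determined by $\stirb1\ell=\delta_{1,\ell}$ and $\stirb{n+1}\ell=\stirb n{\ell-1}+\ell\stirb n\ell$. For $\rho=1$, another proof of the next result is given by Cimpoea\c s and Nicolae in \cite{CN}.

\begin{prop}[O'Sullivan {\cite[Proposition 3.1]{OS}}]
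We have
\[
C_{hk\ell}(N)=\frac{(-1)^N\rho^\ell}{N!}\sum_{j_0+j_1+\dots+j_N=N-\ell}\stirb{\ell+j_0}{\ell}\frac{(\ell-1)!}{(\ell-1+j_0)!}\prod_{d=1}^N\frac{\beta_{j_d}(\rho^d)\,d^{j_d}}{j_d!}.
\]
\end{prop}

\begin{proof}
With $z=\log(1+v)$, the product in \eqref{laur} equals
\[
\frac{(-1)^N}{N!\,z^N}\prod_{d=1}^N\sum_{j=0}^\infty\beta_j(\rho^d)\frac{d^jz^j}{j!}.
\]
Nonnegative powers of $z$ are holomorphic at $v=0$. For $n\gqs1$ the principal part of $(n-1)!\,z^{-n}$ there is $\sum_{\ell=1}^n\stirb n\ell(\ell-1)!\,v^{-\ell}$. This is clear for $n=1$, and follows in general by induction on applying $-\frac{d}{dz}=-(1+v)\frac{d}{dv}$. (The same induction is used in \cite[Sect.~3]{OS} to evaluate $\beta_m(\xi)$.) Collect the coefficients of $v^{-\ell}$ and write $n=\ell+j_0$.
\end{proof}

\end{document}
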